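\documentclass[a4paper,10pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\z}{\mathbb Z}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Instantons on a long cobordism and Taniguchi's obstruction to embeddings of 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Taniguchi proved that a class $[\theta^r]$ in the filtered instanton Floer cohomology of a homology $3$-sphere $Y$ vanishes, for $r$ in an explicit range, whenever $Y$ embeds in a homology $S^3\times S^1$ as a generator of $H_3$. We give a short proof, with integer coefficients. We cut the $4$-manifold along $Y$ and stack finitely many copies. If the stack is long enough, one term of the classical cobordism relation for $[\theta]$ vanishes, and the remaining terms say that $\theta^r$ is a coboundary.
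\end{abstract}

\tableofcontents

\section{Introduction}

Two methods have been used to relate the instanton Floer theory of a homology $3$-sphere $Y$ to flat connections on the cyclic covers of a $4$-manifold $X$ containing $Y$. The first is gauge theory on manifolds with periodic ends, which goes back to C.~H.~Taubes \cite{T87}. M.~Taniguchi \cite{Ta17} obtained his vanishing theorem for $[\theta^r]$ in this way, by establishing exponential decay, compactness, transversality and orientability for moduli spaces with a periodic end.

The second method uses the min-max invariants $\Gamma_Y$ of A.~Daemi \cite{Da20} and $r_s(Y)$ of Y.~Nozaki, K.~Sato and Taniguchi \cite{NST}. Under finiteness hypotheses, Taniguchi \cite[Theorem 1.9]{Ta22} showed that these numbers are, modulo $\z$, Chern-Simons values of finite cyclic covers of $X$. He discusses the relation to his earlier theorem in \cite[Subsection 7.2]{Ta22}. This is the closest earlier work. It needs only cylindrical ends, and it applies to more general $X$ and $Y$. It rests on filtered cobordism maps, on the theory of the min-max invariants, and on a convergence argument for instantons as the perturbations tend to zero.

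In this paper we prove the main theorem of \cite{Ta17} (Theorem \ref{mainthm}) directly. Let $Z$ be the union of $k$ copies of the cobordism obtained by cutting $X$ along $Y$. The classical, unfiltered Floer theory of S.~K.~Donaldson \cite{Do02} and K.~Fr\o yshov \cite{Fr02} gives a relation
\[
\theta^\infty=n\circ\partial+\theta^\infty\circ m ,
\]
where $\theta^\infty$ is the cochain representing $[\theta]$, and $m$, $n$ count instantons on $Z$. We show that for large $k$ the last term vanishes below the level $r$, because the relevant moduli spaces are \emph{empty}. Indeed, an instanton contributing to this term has energy bounded independently of $k$, and its Chern-Simons values on the copies of $Y$ are trapped between $0$ and $r$. It is therefore almost flat on some stretch of $Z$, and this produces a flat connection on a cyclic cover of $X$ which the hypothesis on $r$ forbids.

Thus Floer theory enters once, for one cobordism and one perturbation. We use no periodic end, no min-max invariant and no sequence of perturbations. We do not even need that $m$ is a chain map. Besides the relation above, the only input is Uhlenbeck's theorem on a fixed compact manifold.

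Several of the ideas are borrowed. Repeating a self-cobordism and finding almost flat segments from an energy bound is due to Taubes \cite{T87}. Closing up a flat connection by the pigeonhole principle is due to Taniguchi \cite[Subsection 5.1]{Ta17}. Excluding instantons by their Chern-Simons values goes back to R.~Fintushel and R.~Stern \cite{FS90} and M.~Furuta \cite{Fu90}. Our contribution is to combine them into a non-existence statement on a compact manifold (Lemma \ref{key}), which turns out to be all that the theorem requires.

Section \ref{main} states the theorem. Section \ref{prelim} recalls the filtered Floer complex and the two classical results that we quote. Section \ref{excs} recalls the invariants $Q^l_X$. We prove the non-existence statement in Section \ref{cpt} and the theorem in Section \ref{promain}.

\section{Main theorem}\label{main}

Throughout, $Y$ is an oriented integral homology $3$-sphere, and $X$ is a closed oriented $4$-manifold with the integral homology of $S^3\times S^1$ and a fixed generator $1\in H_3(X,\z)$. Manifolds and embeddings are smooth. Connections live on the product $SU(2)$-bundle, and $\theta$ is the product connection. The Chern-Simons functional
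\[
cs_Y(a)=\frac{1}{8\pi^2}\int_Y \Tr\Big(a\wedge da+\frac23\, a\wedge a\wedge a\Big)
\]
changes by an integer under a gauge transformation, and is invariant under those of degree $0$. Let $R(Y)$ be the set of flat connections on $Y$ modulo all gauge transformations, and $\widetilde R(Y)$ the set of flat connections modulo those of degree $0$. Put $l_Y=\#R(Y)$. Since $H_1(Y,\z)=0$, every element of $R(Y)$ other than the class of $\theta$ is irreducible.

\begin{ass}\label{imp}
Every flat connection $a$ on $Y$ is non-degenerate, that is, $H^1(Y;\operatorname{ad}a)=0$.
\end{ass}

Under this assumption the compact space $R(Y)$ is discrete. Hence $l_Y<\infty$, and $cs_Y(\widetilde R(Y))$ is a finite union of cosets of $\z$ in $\R$.

The class $[\theta^r]\in HF^1_r(Y)$ and the numbers $Q^l_X\in[0,\infty]$ of \cite{Ta17} are recalled in Definitions \ref{deftheta} and \ref{defQ}.

\begin{thm}\label{mainthm}
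Suppose that $Y$ satisfies Assumption \ref{imp}, and let $f:Y\to X$ be an embedding with $f_*[Y]=1\in H_3(X,\z)$. Then $[\theta^r]=0$ in the integral group $HF^1_r(Y)$ for every
\[
r\in\big[0,\min\{Q^{l_Y}_X,1\}\big]\setminus cs_Y(\widetilde R(Y)).
\]
\end{thm}

The main theorem of \cite{Ta17} is this statement with $Q^{2l_Y+3}_X$ in place of $Q^{l_Y}_X$. It follows from Theorem \ref{mainthm}, because $Q^l_X$ is non-increasing in $l$.

\section{Preliminaries}\label{prelim}

This section contains only definitions and known results. Cylinders $Y\times I$ have the product orientation, and $|\xi|^2=-\Tr(\xi^2)$ on $\mathfrak{su}(2)$. A cobordism $Z$ from $Y$ to $Y$ is a compact connected oriented Riemannian $4$-manifold with an incoming collar $Y\times[0,1)$ and an outgoing collar $Y\times(-1,0]$. On the collars the metric is $g_Y+dt^2$, for a fixed metric $g_Y$. If a connection $A$ on $Z$ has incoming and outgoing boundary values $a$ and $b$, then Stokes' theorem gives
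\begin{equation}\label{stokes}
8\pi^2\big(cs_Y(a)-cs_Y(b)\big)=\int_Z\Tr(F(A)\wedge F(A))=\|F(A)\|^2_{L^2}-2\|F^+(A)\|^2_{L^2}.
\end{equation}

\subsection{Filtered instanton Floer cohomology}

A holonomy perturbation $\pi$ replaces $cs_Y$ by $cs_{Y,\pi}=cs_Y+h_\pi$. The function $h_\pi$ is gauge invariant, and it is uniformly small when $\pi$ is small. The downward gradient lines of $cs_{Y,\pi}$ are the solutions of a perturbed ASD equation
\begin{equation}\label{pASD}
F^+(A)+\pi(A)^+=0
\end{equation}
on $Y\times\R$. Let $M(a,b)$ be the moduli space of solutions with limits $a$ at $-\infty$ and $b$ at $+\infty$, where $a$ and $b$ are critical points modulo gauge transformations of degree $0$.

We call $\pi$ \emph{admissible} if $h_\pi$ vanishes near the flat connections, $cs_{Y,\pi}$ has no other critical points, and $\pi$ is regular, so that the Floer complex is defined. Under Assumption \ref{imp} there are arbitrarily small admissible perturbations (\cite[Section 5.5]{Do02}, \cite[Section 8]{SW08}).

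For admissible $\pi$, an irreducible $a\in\widetilde R(Y)$ has a Floer index $\ind(a)\in\z$, the formal dimension of $M(a,\theta)$. The group $CF_i$ is freely generated over $\z$ by the irreducible $a$ of index $i$. The maps $\partial:CF_i\to CF_{i-1}$ and $\theta^\infty:CF_1\to\z$ are
\[
\partial a=\sum_{\ind(b)=i-1}\#\big(M(a,b)/\R\big)\,b,\qquad \theta^\infty(a)=\#\big(M(a,\theta)/\R\big).
\]
They satisfy $\partial^2=0$ and $\theta^\infty\circ\partial=0$ (\cite{Fl88}, \cite{Do02}, \cite{Fr02}).

The functional $cs_{Y,\pi}$ strictly decreases along non-constant gradient lines and equals $cs_Y$ at the critical points. Hence the generators with $cs_Y(a)<r$ span a subcomplex $CF^r_*$, and for a generator $b$ of $CF_1$,
\begin{equation}\label{positive}
\theta^\infty(b)\neq0\quad\Longrightarrow\quad cs_Y(b)>0.
\end{equation}

\begin{defn}[\cite{FS92}, \cite{Ta17}]\label{deftheta}
For $r\notin cs_Y(\widetilde R(Y))$, let $HF^*_r(Y)$ be the cohomology of $\operatorname{Hom}(CF^r_*,\z)$. The \emph{obstruction class} $[\theta^r]\in HF^1_r(Y)$ is represented by the restriction $\theta^r$ of $\theta^\infty$ to $CF_1^r$.
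\end{defn}

The definition allows any sufficiently small perturbation. We will show that $\theta^r$ is a coboundary for every sufficiently small admissible $\pi$.

\subsection{The cobordism relation}

For a cobordism $Z$ from $Y$ to $Y$, put
\[
Z^+=\big(Y\times(-\infty,0]\big)\cup Z\cup\big(Y\times[0,\infty)\big).
\]
The ASD equation on $Z^+$ is perturbed in the usual way. One uses \eqref{pASD} on the ends, cuts $\pi$ off in the collars of $Z$, and adds a small generic holonomy perturbation supported in $Z$. A holonomy perturbation is bounded pointwise, uniformly in the connection, by a constant times its norm (see \cite[Section 3]{Kr05}).

For $a,b\in\widetilde R(Y)$, let $M^Z(a,b)$ be the moduli space of solutions with limits $a$ at $-\infty$ and $b$ at $+\infty$. Its elements are represented by connections that are locally of class $L^2_3$.

\begin{prop}[{\cite[Subsection 3.3]{Fr02}; see also \cite[Chapter 7]{Do02}}]\label{relation}
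Suppose that $Y$ satisfies Assumption \ref{imp} and that $H_1(Z,\z)=H_2(Z,\z)=0$. Let $\eta>0$. For every sufficiently small admissible $\pi$, the perturbed equation on $Z^+$ can be chosen with the following properties.
\begin{enumerate}
\item Every solution $A$ satisfies \eqref{pASD} on the two ends and $|F^+(A)|\leq\eta$ on $Z$.
\item There are a homomorphism $n:CF_0\to\z$ and integers $m(a,b)$ such that
\begin{equation}\label{rel}
\theta^\infty(a)=n(\partial a)+\sum_{\ind(b)=1}m(a,b)\,\theta^\infty(b)
\end{equation}
for every generator $a$ of $CF_1$, and $m(a,b)=0$ whenever $M^Z(a,b)$ is empty.
\end{enumerate}
\end{prop}

The first property just says that the perturbation is small. The second is the identity written $\delta W^*=\delta+\delta_Wd$ in \cite{Fr02}, where it is proved over $\z$ for negative definite cobordisms with $H_1=0$. (Fr\o yshov orients cylinders as $\R\times Y$, so his $Y$ is our $-Y$.) Up to sign, $m(a,b)=\#M^Z(a,b)$ and $n(c)=\#M^Z(c,\theta)$. The three terms of \eqref{rel} count the ends of the $1$-manifold $M^Z(a,\theta)$, the left side coming from gluing to the trivial connection on $Z^+$. The proposition involves neither the filtration nor any periodicity.

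\subsection{Uhlenbeck's theorem}

In the next statement, connections are of class $L^3_1$ and gauge transformations are of class $L^3_2$, hence continuous.

\begin{thm}[{\cite{Uh82}; see \cite[Theorems A, B and 9.4]{We04}}]\label{uhl}
Let $K$ be a compact Riemannian $4$-manifold, possibly with boundary.
\begin{enumerate}
\item Each interior point has a ball neighborhood $U$ and constants $\kappa,C>0$ such that any connection $A$ with $\|F(A)\|_{L^2(U)}\leq\kappa$ is gauge equivalent on $U$ to $\theta+\alpha$, where $\alpha\in L^3_1(U)$, $d^*\alpha=0$ and $\|\alpha\|_{L^2_1(U)}\leq C\|F(A)\|_{L^2(U)}$.
\item A sequence of connections whose curvatures are bounded in $L^3(K)$ has a subsequence which converges weakly in $L^3_1(K)$ after gauge transformations.
\item A flat connection on $K$ is gauge equivalent to a smooth one.
\end{enumerate}
\end{thm}

\section{Chern-Simons functional for cyclic covers}\label{excs}

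Let $\widetilde X$ be the infinite cyclic cover of $X$, and put $X_i=\widetilde X/i\z$ for $i\geq1$. Given a flat connection $B$ on $X_i$, choose a connection $A$ on $\widetilde X$ which equals the pull-back of $B$ near the negative end and $\theta$ near the positive end. Put
\[
cs_{X_i}(B)=\frac1{8\pi^2}\int_{\widetilde X}\Tr(F(A)\wedge F(A)).
\]

\begin{defn}[\cite{Ta17}]\label{defQ}
For $l\geq1$, with the convention $\inf\emptyset=\infty$,
\[
Q^l_X=\inf\big\{\dist(cs_{X_i}(B),\z)\ \big|\ 1\leq i\leq l,\ B\text{ flat and irreducible on }X_i\big\}.
\]
\end{defn}

From now on we work under the hypotheses of Theorem \ref{mainthm} and identify $Y$ with $f(Y)$. Since $[Y]\neq0$, cutting $X$ along $Y$ gives a connected cobordism $W$ from $Y$ to $Y$. We fix a metric on it. Let $W_j$ $(j\in\z)$ be isometric copies of $W$, and glue the outgoing boundary of $W_j$ to the incoming boundary of $W_{j+1}$. Call this hypersurface $Y_j$, and put
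\[
W[i,j]=W_i\cup\dots\cup W_j .
\]
The union of all the $W_j$ is $\widetilde X$. Identifying the boundary components $Y_i$ and $Y_j$ of $W[i+1,j]$ gives $X_{j-i}$. By \eqref{stokes}, a flat connection $B$ on $X_i$ satisfies
\begin{equation}\label{slice}
cs_{X_i}(B)=\pm\, cs_Y(B|_Y)
\end{equation}
for each lift of $Y$ to $X_i$. The sign does not affect $Q^l_X$.

The restriction $H^3(X)\to H^3(Y)$ is an isomorphism, and $H^2(X)$, $H^1(Y)$, $H^2(Y)$ vanish. So $H^3(X,Y)=H^2(X,Y)=0$. By excision and duality these two groups are $H_1(W)$ and $H_2(W)$. The Mayer-Vietoris sequence then gives
\begin{equation}\label{homology}
H_1(W[1,k],\z)=H_2(W[1,k],\z)=0\qquad(k\geq1).
\end{equation}

\section{Compactness}\label{cpt}

In this section $l=l_Y$, and the given connections are of class $L^2_3$. They are not required to solve any equation.

\subsection{Almost flat connections}

We first record a standard consequence of Theorem \ref{uhl}.

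\begin{lem}\label{flatlimit}
Let $A_\nu$ be connections on $W[0,l+1]$ with $|F^+(A_\nu)|\leq1$ and $\|F(A_\nu)\|_{L^2}\to0$. Then there is a smooth flat connection $B$ on $W[1,l]$ such that, along a subsequence,
\[
cs_Y(A_\nu|_{Y_0})\to cs_Y(B|_{Y_0})\quad\text{in }\R/\z.
\]
\end{lem}

\begin{proof}
Each point of $W[1,l]$ is interior to $W[0,l+1]$. On a ball $U$ around it, for large $\nu$, put $A_\nu$ in the gauge $\theta+\alpha_\nu$ of Theorem \ref{uhl}(1). Then $\alpha_\nu\to0$ in $L^2_1$, hence in $L^4$, and
\[
d^*\alpha_\nu=0,\qquad d^+\alpha_\nu=F^+(\theta+\alpha_\nu)-(\alpha_\nu\wedge\alpha_\nu)^+ .
\]
Let $\chi$ be a cut-off function supported in $U$ and equal to $1$ near the point. The elliptic estimate for $d^*+d^+$ and H\"older's inequality give
\[
\|\chi\alpha_\nu\|_{L^3_1}\leq C\big(1+\|\alpha_\nu\|_{L^3}+\|\alpha_\nu\|_{L^4}\|\chi\alpha_\nu\|_{L^{12}}\big).
\]
Since $L^3_1\subset L^{12}$, the last term is absorbed by the left side for large $\nu$. Thus $F(A_\nu)$ is bounded in $L^3$ near each point of $W[1,l]$, and so on all of $W[1,l]$.

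By Theorem \ref{uhl}(2), after gauge transformations a subsequence converges weakly in $L^3_1(W[1,l])$, hence strongly in $L^4$, to a connection $B$. The curvatures converge weakly in $L^2$ to $F(B)$, so $B$ is flat. The restriction map $L^3_1(W[1,l])\to L^2_{1/2}(Y_0)$ is compact, and $cs_Y$ is continuous on $L^2_{1/2}(Y)\subset L^3(Y)$. Hence the Chern-Simons values on $Y_0$ converge. Finally, make $B$ smooth by Theorem \ref{uhl}(3). All the gauge transformations used change $cs_Y$ by integers.
\end{proof}

\subsection{Key lemma}

\begin{lem}\label{key}
Let $J$ be a compact subset of the open interval $(0,\min\{Q^l_X,1\})$. Then there is $k\geq1$ such that no connection $A$ on $W[1,k]$ satisfies all three conditions
\begin{equation}\label{three}
|F^+(A)|\leq1,\qquad\|F(A)\|^2_{L^2}\leq8\pi^2,\qquad cs_Y(A|_{Y_j})\in J\quad(0\leq j\leq k).
\end{equation}
\end{lem}

\begin{proof}
Suppose that such a connection exists for every $k$. Take $k=\nu(l+2)$, and divide $W[1,k]$ into $\nu$ blocks of $l+2$ consecutive copies of $W$. On one of the blocks $\|F(A)\|^2_{L^2}\leq8\pi^2/\nu$. Identify this block with $W[0,l+1]$, and let $A_\nu$ be the restriction of $A$ to it.

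Lemma \ref{flatlimit} and the compactness of $J$ give a flat connection $B$ on $W[1,l]$ and a number $c\in J$ with $cs_Y(B|_{Y_0})\equiv c$ modulo $\z$. By \eqref{stokes},
\[
cs_Y(B|_{Y_j})\equiv c\pmod\z\qquad(0\leq j\leq l).
\]
Since $0<c<1$, none of these $l+1$ restrictions is gauge equivalent to $\theta$, so all are irreducible. Since $\#R(Y)=l$, two of them are gauge equivalent, say those on $Y_i$ and $Y_j$ with $i<j$.

On a collar, a flat connection is gauge equivalent to the pull-back of its boundary value. Therefore $B|_{W[i+1,j]}$ closes up to a flat $SU(2)$-connection $B'$ on $X_{j-i}$. Its bundle has $c_2=0$ and so is trivial. The connection $B'$ is irreducible because its restriction to $Y_i$ is. As $1\leq j-i\leq l$, Definition \ref{defQ} and \eqref{slice} give
\[
Q^l_X\leq\dist(c,\z)\leq c ,
\]
which contradicts $c\in J$.
\end{proof}

\section{Proof of main theorem}\label{promain}

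\begin{proof}[Proof of Theorem \ref{mainthm}]
Since $cs_Y(\widetilde R(Y))$ is a finite union of cosets of $\z$, there is $\epsilon>0$ such that
\begin{equation}\label{gap}
cs_Y(\widetilde R(Y))\ \text{ meets neither }\ (0,3\epsilon)\ \text{ nor }\ (r-3\epsilon,r).
\end{equation}
Let $k$ be given by Lemma \ref{key} for the (possibly empty) interval $J=[\epsilon,r-\epsilon]$, and put $Z=W[1,k]$. Choose $\eta\in(0,1]$ with $\eta^2\vol(Z)\leq4\pi^2\epsilon$. By \eqref{homology}, Proposition \ref{relation} applies to $Z$ and $\eta$. Fix an admissible $\pi$ which is small enough for that proposition and satisfies $\sup|h_\pi|\leq\epsilon$.

Let $a$ and $b$ be generators of $CF_1$ with $cs_Y(a)<r$ and $\theta^\infty(b)\neq0$. We claim that $M^Z(a,b)$ is empty.

By \eqref{positive} and \eqref{gap}, we have $cs_Y(a)\leq r-3\epsilon$ and $cs_Y(b)\geq3\epsilon$. Suppose that $[A]\in M^Z(a,b)$, and put $c_j=cs_Y(A|_{Y_j})$. The functional $cs_{Y,\pi}$ is non-increasing along both ends of $Z^+$. It differs from $cs_Y$ by at most $\epsilon$, and agrees with it at $a$ and $b$. Hence
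\[
c_0\leq cs_Y(a)+\epsilon\leq r-2\epsilon,\qquad c_k\geq cs_Y(b)-\epsilon\geq2\epsilon .
\]
On $Z$ we have $|F^+(A)|\leq\eta\leq1$, and so $2\|F^+(A)\|^2_{L^2(Z)}\leq8\pi^2\epsilon$. Thus \eqref{stokes} gives $c_j\leq c_i+\epsilon$ for $0\leq i\leq j\leq k$. In particular,
\[
\epsilon\leq c_k-\epsilon\leq c_j\leq c_0+\epsilon\leq r-\epsilon\qquad(0\leq j\leq k).
\]
Applied to the whole of $Z$, \eqref{stokes} also gives
\[
\|F(A)\|^2_{L^2(Z)}\leq8\pi^2(c_0-c_k+\epsilon)\leq8\pi^2r\leq8\pi^2 .
\]
So $A|_Z$ satisfies \eqref{three}, contrary to the choice of $k$. This proves the claim.

By the claim, every term of the sum in \eqref{rel} vanishes when $cs_Y(a)<r$. Therefore
\[
\theta^r=\big(n|_{CF^r_0}\big)\circ\partial\quad\text{on }CF^r_1 ,
\]
and $[\theta^r]=0$ in $HF^1_r(Y)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Da20} A.~Daemi, \emph{Chern-Simons functional and the homology cobordism group}, Duke Math. J. \textbf{169} (2020), 2827--2886.

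\bibitem{Do02} S.~K.~Donaldson, \emph{Floer homology groups in Yang-Mills theory}, Cambridge Tracts in Mathematics 147, Cambridge University Press, 2002.

\bibitem{FS90} R.~Fintushel and R.~J.~Stern, \emph{Instanton homology of Seifert fibred homology three spheres}, Proc. London Math. Soc. (3) \textbf{61} (1990), 109--137.

\bibitem{FS92} R.~Fintushel and R.~J.~Stern, \emph{Integer graded instanton homology groups for homology three-spheres}, Topology \textbf{31} (1992), 589--604.

\bibitem{Fl88} A.~Floer, \emph{An instanton-invariant for 3-manifolds}, Comm. Math. Phys. \textbf{118} (1988), 215--240.

\bibitem{Fr02} K.~A.~Fr\o yshov, \emph{Equivariant aspects of Yang-Mills Floer theory}, Topology \textbf{41} (2002), 525--552; arXiv:math/9903083.

\bibitem{Fu90} M.~Furuta, \emph{Homology cobordism group of homology 3-spheres}, Invent. Math. \textbf{100} (1990), 339--355.

\bibitem{Kr05} P.~B.~Kronheimer, \emph{Four-manifold invariants from higher-rank bundles}, J. Differential Geom. \textbf{70} (2005), 59--112.

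\bibitem{NST} Y.~Nozaki, K.~Sato and M.~Taniguchi, \emph{Filtered instanton Floer homology and the homology cobordism group}, J. Eur. Math. Soc. \textbf{26} (2024); arXiv:1905.04001.

\bibitem{SW08} D.~Salamon and K.~Wehrheim, \emph{Instanton Floer homology with Lagrangian boundary conditions}, Geom. Topol. \textbf{12} (2008), 747--918.

\bibitem{Ta17} M.~Taniguchi, \emph{Instantons for 4-manifolds with periodic ends and an obstruction to embeddings of 3-manifolds}, arXiv:1707.08555.

\bibitem{Ta22} M.~Taniguchi, \emph{Seifert hypersurfaces of 2-knots and Chern-Simons functional}, Quantum Topol. \textbf{13} (2022), 335--405; numbering as in arXiv:1910.02234.

\bibitem{T87} C.~H.~Taubes, \emph{Gauge theory on asymptotically periodic 4-manifolds}, J. Differential Geom. \textbf{25} (1987), 363--430.

\bibitem{Uh82} K.~K.~Uhlenbeck, \emph{Connections with $L^p$ bounds on curvature}, Comm. Math. Phys. \textbf{83} (1982), 31--42.

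\bibitem{We04} K.~Wehrheim, \emph{Uhlenbeck compactness}, EMS Series of Lectures in Mathematics, European Mathematical Society, 2004.

\end{thebibliography}

\end{document}
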